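\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}

\title{Nearly optimal bounds for annular separators in sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a graph with uniform polynomial growth of degree $k$, counting shows that $O(R^{k-1})$ vertices
suffice to cut an annulus with radii $R$ and $2R$. We prove that this bound is attained by tangency
graphs of sphere packings in $\R^d$, for every $d\geq 3$ and every real $2<k<(d-1)^2+1$.
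For larger $k$, we construct packings in which separating any ball of radius $R$ from infinity takes
$\Omega(R^s)$ vertices, where $s$ is any number below $(1-1/d)(k+d-2)$, and we show that no packing
achieves an exponent above $(1-1/d)(k+d-1)$. This improves the exponent of Ebrahimnejad and Lee (2021)
for all $k>d$, and determines the best exponent to within an additive error less than one.
\end{abstract}

\section{Introduction}

A graph is \emph{sphere-packed in $\R^d$} if its vertices can be represented by Euclidean balls with
disjoint interiors, so that two balls touch exactly when their vertices are adjacent. It is
\emph{uniformly} sphere-packed if, in addition, the ratio of the radii of touching balls is bounded.
Extending the planar separator theorem \cite{LT79}, Miller, Teng, Thurston, and Vavasis \cite{MTTV97}
proved that a sphere-packed graph on $n$ vertices has a balanced separator of size $O(n^{1-1/d})$.
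Such a theorem gives no control over where the cut lies. This paper concerns the cost of cutting
around a prescribed ball of the graph metric.

\medskip\noindent{\bf Annular separators.}
Write $B_G(x,R)$ and $S_G(x,R)$ for the sets of vertices at distance at most $R$ and exactly $R$ from $x$.
An infinite connected graph $G$ has \emph{uniform polynomial growth of degree $k$} if
$|B_G(x,R)|\asymp R^k$ for all $x\in V(G)$ and $R\geq1$. For integers $1\leq R<R'$, let $\kappa_G(x;R,R')$
be the largest number of vertex-disjoint paths from $S_G(x,R)$ to $S_G(x,R')$. By Menger's theorem, this is
also the least size of a set meeting all such paths. We say that $G$ has \emph{$s$-wide annuli} if, for some $c>0$,
\[
  \kappa_G(x;R,R')\geq cR^s,\qquad \forall x\in V(G),\ 1\leq R<R'.
\]
Under uniform growth of degree $k$, the smallest graph sphere with radius between $R$ and $2R$ witnesses
\begin{equation}\label{eq:trivial}
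  \kappa_G(x;R,2R)\lesssim R^{k-1}.
\end{equation}

For planar graphs of uniform polynomial growth, Benjamini and Papasoglu \cite{BP11} found annular
separators of size $O(R)$, whatever the value of $k$, and asked about higher dimensions.
Ebrahimnejad and Lee \cite{EL21} showed that the natural guess $O(R^{d-1})$ is false for $d\geq3$.
For $k\geq d$ and $\e>0$, they constructed uniformly sphere-packed graphs with growth degree at most
$k+\e$ and with $s_{\rm EL}(d,k)$-wide annuli, where
\[
  s_{\rm EL}(d,k):=d-1+(k-d)\Big(1-\frac1{d-1}\Big).
\]
We know of no later improvement. For $k>d$ this exponent is less than $k-1$, which leaves open whether a
sphere packing always saves a power of $R$ over \eqref{eq:trivial}. It does not, even for
growth degrees quadratic in the dimension.

\begin{theorem}[The counting bound is attained]\label{thm:main1}
For every $d\geq3$ and every real $2<k<(d-1)^2+1$, there is a graph $G$ such that:
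\begin{enumerate}
\item $G$ has uniform polynomial growth of degree exactly $k$.
\item $G$ is uniformly sphere-packed in $\R^d$.
\item $G$ has $(k-1)$-wide annuli. In particular, $\kappa_G(x;R,2R)\asymp R^{k-1}$ for all $x$ and $R$.
\end{enumerate}
\end{theorem}

This is the case $s=k-1$ of the next result.

\begin{theorem}[All growth rates]\label{thm:main2}
Let $d\geq3$ and $k>2$, and suppose that
\[
  0<s\leq k-1\qquad\text{and}\qquad s<\Big(1-\frac1d\Big)(k+d-2).
\]
Then some graph with uniform polynomial growth of degree exactly $k$ is uniformly sphere-packed in $\R^d$
and has $s$-wide annuli.
\end{theorem}

We also prove upper bounds valid for all packings. Both improve on \eqref{eq:trivial} precisely when
$k>d^2-d+1$, so a quadratic restriction on $k$ in Theorem~\ref{thm:main1} is necessary.

\begin{theorem}[Upper bounds]\label{thm:upper}
Let $d\geq 2$, and let $G$ be sphere-packed in $\R^d$ with uniform polynomial growth of degree $k$.
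There is a number $C$ such that for every $R\geq1$:
\begin{enumerate}[(a)]
\item For some $x\in V(G)$ and $R'>R$, we have $\kappa_G(x;R,R')\leq CR^{(1-1/d)(k+d-1)}$.
\item For every $x\in V(G)$, we have $\kappa_G(x;R,2R)\leq CR^{k-(k+d-1)/d^2}$.
\end{enumerate}
\end{theorem}

Let $s^*(d,k)$ be the supremum of those $s$ for which a graph as in the conclusion of
Theorem~\ref{thm:main2} exists. For $d\geq3$ and $k>2$, we obtain
\[
  \min\Big\{k-1,\ \tfrac{d-1}{d}(k+d-2)\Big\}\leq s^*(d,k)\leq\min\Big\{k-1,\ \tfrac{d-1}{d}(k+d-1)\Big\}.
\]
The left side exceeds $s_{\rm EL}(d,k)$ for every $k>d$, by an amount that grows linearly in $k$.
In $\R^3$, for instance, the exponent $(k+1)/2$ of \cite{EL21} is replaced by the exact value $k-1$ for
$k\leq5$, and by $2(k+1)/3\leq s^*(3,k)\leq2(k+2)/3$ for $k\geq5$.
We do not determine $s^*(d,k)$ exactly when $k>(d-1)^2+1$; the remaining gap is at most $1-1/d$.

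\medskip\noindent{\bf Methods and related work.}
The graphs of Theorem~\ref{thm:main1} are essentially products $T\times\Z$, where $T$ is a recursively defined
tree of growth degree $k-1$. Their combinatorics is simple, and the difficulty is to pack them. By comparison,
Benjamini and Schramm \cite{BS09} showed that the product of the $3$-regular tree with $\Z$ cannot be packed in any
dimension. We represent each edge of $T$ by a thin ribbon, and repeatedly replace a ribbon by narrower ones
lying on a corrugated surface. Iterated corrugation goes back to Nash \cite{Nash54}, and related
snowflake surfaces appear in \cite{Bishop99,DT99}; we use no results from these papers.

Three ideas are taken from \cite{EL21}: using parallel lines as the disjoint paths, discretizing different
lines at different rates, and subdividing edges to pass from a geometric picture to a sphere packing.
The proof of Theorem~\ref{thm:upper} uses Har-Peled's random sphere \cite{HP11} in a recursive
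division like that of Frederickson \cite{Fre87}. The additional observation is that a random sphere cuts few graph balls.

\medskip\noindent{\bf Preliminaries.}
The graph $[G]_q$ results from $G$ by turning each edge into a path with $q$ edges.
We use $|\cdot|$ for the Euclidean norm, $B(z,\varrho)$ for an open Euclidean ball, and $e_1,\dots,e_d$ for the
standard basis. The notation $X\lesssim Y$ means $X\leq CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.
Each section specifies what $C$ may depend on.

\section{Trees with clocks}

For an even $b\geq4$ and $m\geq1$, the \emph{tripod} $Y(b,m)$ consists of a path of $b$ \emph{main edges},
whose ends are called \emph{terminals}, and a path of $m$ \emph{side edges} with one end at the midpoint of the
first path.

\subsection{The construction}

Fix $b$, integers $g,m\geq1$, and a sequence $m_1,m_2,\ldots\in\{m,m+1\}$. We define trees $T_i$ with two terminals,
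in which every edge $e$ has a \emph{clock} $\sigma(e)\in\{1,g^{-1},g^{-2},\dots\}$. The tree $T_0$ is one edge with
clock $1$. To obtain $T_i$, replace every edge of $Y(b,m_i)$ by a copy of $T_{i-1}$, attached at its terminals,
and divide by $g$ all clocks in the copies that replace side edges. The orientation of a copy is immaterial, by symmetry.
Identify $T_{i-1}$ with the copy on the first main edge, and put $T:=\bigcup_iT_i$.

\begin{definition}[The graph $H$]
For each edge $e=\{u,v\}$ of $T$ and each $t\in\sigma(e)\Z$, the graph $H$ has vertices $(u,t)$, $(e,t)$, $(v,t)$,
and edges joining $(e,t)$ to $(u,t)$, to $(v,t)$, and to $(e,t+\sigma(e))$. The second coordinate of a vertex $x$ is its
\emph{time} $t(x)$. The two-way infinite path $\{(e,t):t\in\sigma(e)\Z\}$ is the \emph{line over $e$}.
For a subtree $P$, let $H[P]$ be the subgraph contributed by the edges of $P$.
\end{definition}

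The main theorems follow from three lemmas, proved in Sections~\ref{sec:growth}, \ref{sec:sep}, and \ref{sec:pack},
respectively. The first two assume that
\begin{equation}\label{eq:tune}
  \prod_{l=1}^i(b+gm_l)\asymp b^{(k-1)i},\qquad\forall i\geq0.
\end{equation}

\begin{lemma}[Volume growth]\label{lem:growth}
If \eqref{eq:tune} holds, every subdivision $[H]_q$ has uniform polynomial growth of degree $k$.
\end{lemma}

\begin{lemma}[Separator size]\label{lem:wide}
If \eqref{eq:tune} holds, every subdivision $[H]_q$ has $(k-1-\log_bg)$-wide annuli.
\end{lemma}

\begin{lemma}[Packing]\label{lem:pack}
For every $d\geq3$ and $\eta\in(0,1)$, there are arbitrarily large even $b$ with the following property.
Whenever $(m+1)^{1/(d-1)}\leq g\,b^{d-1-\eta}$, some subdivision $[H]_q$ is uniformly sphere-packed in $\R^d$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and \ref{thm:main2}]
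The strict upper bound on $s$ lets us fix $\eta\in(0,1)$ with
\[
  \frac{s}{d-1}<(k-1-s)+(d-1-\eta).
\]
Take a large $b$ from Lemma~\ref{lem:pack}, and set
$g:=\lfloor b^{k-1-s}\rfloor$ and $m:=\lfloor(b^{k-1}-b)/g\rfloor$.
Since $k>2$ and $0<s\leq k-1$, for large $b$ we have $g\geq b^{k-1-s}/2$ and $2\leq m+1\leq3b^s$.
Thus the hypothesis of Lemma~\ref{lem:pack} holds once $b$ is large.

We have $b+gm\leq b^{k-1}<b+g(m+1)$. Choose $m_i=m+1$ if $\prod_{l<i}(b+gm_l)\leq b^{(k-1)(i-1)}$, and $m_i=m$ otherwise.
This ensures \eqref{eq:tune}. As $k-1-\log_bg\geq s$, the three lemmas give Theorem~\ref{thm:main2}.
Theorem~\ref{thm:main1} follows because $k-1<(1-1/d)(k+d-2)$ is equivalent to $k-1<(d-1)^2$.
\end{proof}

\section{Volume growth}\label{sec:growth}

Here constants may depend on $b,g,m,q$ and the constants in \eqref{eq:tune}.

For each $i$, the edges of $T$ are partitioned into copies of $T_i$, which we call \emph{$i$-pieces}.
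The clocks in a piece $P$ are those of $T_i$ multiplied by a number $\sigma(P)$. The following facts are immediate by
induction. The terminals of $P$ are leaves of $P$, they are at distance $b^i$, and their edges in $P$ have clock $\sigma(P)$.
Distinct $i$-pieces meet only in terminals. The tree $T$ has maximum degree $3$, and the clocks of adjacent edges differ by a
factor of at most $g$. Every vertex of $P$ is within $\sum_{l<i}(b+m+1)b^l\lesssim b^i$ of a terminal. Finally,
\begin{equation}\label{eq:count}
  |E(P)|=\prod_{l=1}^i(b+m_l),\qquad \sum_{e\in E(P)}\frac{\sigma(P)}{\sigma(e)}=\prod_{l=1}^i(b+gm_l).
\end{equation}

\begin{lemma}\label{lem:dist}
If $P$ is an $i$-piece and $x,y$ are vertices of $H[P]$, then
$d_H(x,y)\lesssim b^i+|t(x)-t(y)|/\sigma(P)$.
\end{lemma}

\begin{proof}
For an $l$-piece $Q$ and $t\in\sigma(Q)\Z$, the vertices of $H[Q]$ with time $t$ span a copy of $[Q]_2$.
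Call it the slice $(Q,t)$. It has diameter $O(b^l)$.

Choose $l$-pieces $P_0\subseteq\dots\subseteq P_i=P$ with $x$ in $H[P_0]$, and let $t_l$ be the largest multiple of $\sigma(P_l)$
not exceeding $t(x)$. Then $t_0=t(x)$ and $0\leq t_l-t_{l+1}\leq g\sigma(P_l)$. From anywhere in the slice $(P_l,t_l)$,
we can walk to the line over a terminal edge of $P_l$, and follow it for at most $g$ steps to the slice $(P_{l+1},t_{l+1})$.
So $x$ is within $O(b^i)$ of the slice $(P,t_i)$. Do the same for $y$, and connect the two slices along the line over a
terminal edge of $P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Since $H$ has bounded degree, it suffices to treat $q=1$. Let $P$ be an $i$-piece with $x$ in $H[P]$.
By \eqref{eq:tune} and \eqref{eq:count}, for $L\geq1$ the number of vertices of $H[P]$ with time within $L\sigma(P)$ of a given
value is $\asymp Lb^{(k-1)i}$. Taking $L=b^i$ and using Lemma~\ref{lem:dist} gives $|B_H(x,Cb^i)|\gtrsim b^{ki}$.

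A path of length at most $b^i$ cannot cross an $i$-piece from one terminal to the other, as this takes $2b^i$ steps.
If it starts at $x$, it therefore stays over the at most five $i$-pieces $P'$ that meet $P$. These have
$\sigma(P')\asymp\sigma(P)$, so the time changes by $O(b^i\sigma(P))$ along the path. Hence
$|B_H(x,b^i)|\lesssim b^{ki}$. The two bounds hold for all $i$, which proves the lemma.
\end{proof}

\section{Bounds on annular separators}\label{sec:sep}

\subsection{The lower bound}

\begin{proof}[Proof of Lemma~\ref{lem:wide}]
Let $G=[H]_q$, with constants as in Section~\ref{sec:growth}. For bounded $R$, one path suffices.
Otherwise, Lemma~\ref{lem:dist} gives an $i$-piece $P$ with $b^i\asymp R$ such that $B_G(x,R)$ meets the subdivided line over
every edge of $P$. These lines are disjoint and infinite, so each contains a path from $S_G(x,R)$ to $S_G(x,R')$.
By \eqref{eq:count}, their number is
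\[
  \prod_{l=1}^i(b+m_l)\geq g^{-i}\prod_{l=1}^i(b+gm_l)\asymp R^{k-1-\log_bg}.\qedhere
\]
\end{proof}

\subsection{The upper bounds}

Let $G$ be as in Theorem~\ref{thm:upper}, represented by closed balls $\{D_v\}$. Constants may now depend on $d$, $k$,
and the constants in the growth condition. Note that $G$ has bounded degree and $k\geq1$.

Given an integer $r\geq1$, choose a maximal set of \emph{centers} in $V(G)$ at pairwise distances greater than $2r$.
Assign each vertex to its nearest center, breaking ties by a fixed enumeration, and call the resulting classes \emph{$r$-cells}.
A cell contains the ball of radius $r$ about its center, and each of its vertices is joined to the center by a path of length
at most $2r$ inside the cell. In particular, a cell has $\asymp r^k$ vertices.

\begin{lemma}\label{lem:division}
There is a number $K=K(d)$ such that, for every $r\geq1$ and every union $X$ of $N$ $r$-cells, some $U\subseteq X$ satisfies:
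\begin{enumerate}[(i)]
\item $|U|\lesssim Nr^{(1-1/d)(k-1)}$.
\item Every component of $G[X\setminus U]$ meets fewer than $Kr^{d-1}$ cells.
\item $U$ meets at most $N/3$ cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c=c(d)\leq1/2$ so that a ball of radius $2$ in $\R^d$ is covered by at most $1/(2c)$ balls of radius $1/2$, and take $K>1/c$.
We first split a family $\cF$ of $n\geq Kr^{d-1}$ cells. For each $Q\in\cF$, mark the center of one ball $D_v$ with $v\in Q$.
Normalize so that a smallest closed ball containing at least $cn$ marks is the unit ball about the origin.
Then at most $n/2$ marks have norm at most $2$.

Let $\Sigma$ be the sphere about the origin with radius uniform in $(1,2)$, and let $p_v$ be the probability that it meets $D_v$.
If $p_v>0$, then $D_v$ contains a ball of radius $p_v/2$ all of whose points have norm at most $3$. Comparing volumes gives
$\sum_vp_v^d\leq6^d$. By H\"older's inequality,
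\begin{equation}\label{eq:holder}
  \sum_{v\in W}p_v\leq6|W|^{1-1/d},\qquad\forall W\subseteq V(G).
\end{equation}
Let $U_\cF$ consist of the vertices of $\bigcup\cF$ whose balls meet $\Sigma$, and let $j_\cF$ be the number of cells meeting $U_\cF$.
Each cell $Q$ contains a path with at most $4r+1$ vertices from a ball that minimizes $|z|$ over $\bigcup_{v\in Q}D_v$ to a ball that
maximizes it. If $\Sigma$ meets a ball of $Q$, then it meets a ball of this path. Apply \eqref{eq:holder} to $\bigcup\cF$ and to the
union of these $n$ paths. By Markov's inequality, we can choose $\Sigma$ so that
\begin{equation}\label{eq:split}
  |U_\cF|\lesssim(nr^k)^{1-1/d},\qquad j_\cF\leq18(5nr)^{1-1/d}\leq 90K^{-1/d}n.
\end{equation}

Let $\cF_1$ and $\cF_2$ consist of the cells of $\cF$ having a ball that meets the closed inside and the closed outside of $\Sigma$,
respectively. Both have at least $cn$ members, and $|\cF_1|+|\cF_2|=n+j_\cF$ because cells are connected. For large $K$, both therefore
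have at most $(1-c/2)n$ members. Every connected subset of $\bigcup\cF\setminus U_\cF$ is covered by one of the two families.

Starting with the given $N$ cells, split until every family has fewer than $Kr^{d-1}$ members, and let $U$ be the union of the sets $U_\cF$.
This gives (ii). The total size of the final families is $N':=N+\sum j_\cF$, where sums range over the families that were split.
Each $|\cF|$ is at most the total size of its final descendants, and sizes increase geometrically along every chain of ancestors. Hence
\[
  \sum|\cF|^{1-1/d}=\sum|\cF|\cdot|\cF|^{-1/d}\leq C(d)\,N'(Kr^{d-1})^{-1/d}.
\]
With \eqref{eq:split}, this yields $\sum j_\cF\leq 90\,C(d)K^{-1/d}N'\leq N'/4$ for large $K$. So $N'\leq4N/3$, and (iii) follows.
Summing the first bound in \eqref{eq:split} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(a) Put $r=R$ and fix a vertex $o$. As the growth is subexponential, some $L$ satisfies
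$|B_G(o,L+4r+1)|\leq(1+r^{-k})|B_G(o,L)|$. Let $X$ be the union of the $N$ cells meeting $B_G(o,L)$.
The set $\partial X$ of its outside neighbors has size at most $r^{-k}|X|\lesssim N$. Take $U$ from Lemma~\ref{lem:division}.
By (ii) and (iii), at least $2N/(3Kr^{d-1})$ components of $G[X\setminus U]$ contain an entire cell.
Their outside neighbors all lie in $U\cup\partial X$, and degrees are bounded. So one of these components has at most
\[
  O\big(r^{d-1}|U\cup\partial X|/N\big)\lesssim r^{(1-1/d)(k+d-1)}
\]
outside neighbors. It is finite and contains a ball $B_G(x,r)$. For large $R'$, its outside neighbors meet every path from $S_G(x,r)$ to $S_G(x,R')$.

(b) We may assume $R\geq5K$. Put $r=\lfloor(R/5K)^{1/d}\rfloor$, and let $X$ be the union of the $N\lesssim(R/r)^k$ cells meeting $B_G(x,2R)$.
Take $U$ from Lemma~\ref{lem:division}. Two vertices in one component of $G[X\setminus U]$ are at $G$-distance less than
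$(4r+1)Kr^{d-1}\leq R$. Thus every path from $S_G(x,R)$ meets $U$ by the time it first reaches $S_G(x,2R)$. Finally,
$|U|\lesssim R^kr^{-(k+d-1)/d}\asymp R^{k-(k+d-1)/d^2}$.
\end{proof}

\section{Packing by corrugated ribbons}\label{sec:pack}

It remains to prove Lemma~\ref{lem:pack}. Fix $d\geq3$. Unless stated otherwise, implicit constants in this section depend only on $d$.

\subsection{From drawings to packings}

Consider a connected graph with at least one edge, drawn in $\R^d$ with distinct points as vertices and segments as edges.
Write $|f|$ for the length of an edge $f$ and $\partial f$ for its pair of endpoints. For $c\in(0,1)$, the drawing is \emph{$c$-clear} if:
\begin{enumerate}[label=(D\arabic*)]
\item Edges $f,f'$ with a common endpoint satisfy $|f'|\geq c|f|$.
\item Each point $z$ of an edge $f$ is at distance at least $c\dist(z,\partial f)$ from every other edge.
\item Each endpoint of an edge $f$ is at distance at least $c|f|$ from every other vertex.
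\end{enumerate}

\begin{lemma}\label{lem:clear}
If $G$ has a $c$-clear drawing in $\R^d$ and $q>1+8c^{-4}$, then $[G]_q$ is uniformly sphere-packed in $\R^d$.
\end{lemma}

\begin{proof}
Let $\lambda(x)$ be the infimum of the lengths of the edges at $x$. Suppose $x\notin\partial f$ and $z\in f$, and let $y$ be an endpoint
of $f$ nearest to $z$. By (D3) and (D2),
\begin{equation}\label{eq:vertex-edge}
  c\max\{\lambda(x),|f|\}\leq|x-y|\leq(2/c)|x-z|.
\end{equation}
Center a ball of radius $c^2\lambda(x)/8$ at each vertex $x$. These balls are disjoint by (D3). Fill the rest of each edge $f$ with a chain of
$q-1$ equal balls centered on $f$. Their radius is less than $c^4|f|/16$. By (D1) and (D2), their centers are at least $c^4|f|/8$ from all
other edges, so balls on different edges are disjoint. By \eqref{eq:vertex-edge}, the chain on $f$ misses the ball at any $x\notin\partial f$.
Thus the tangency graph is $[G]_q$, and (D1) bounds the ratios of adjacent radii.
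\end{proof}

\subsection{Ribbons and their refinements}

A \emph{strip} $E$ with \emph{step} $\Theta>0$ is a pair of $C^2$ curves $\gamma_0,\gamma_1:\R\to\R^d$, its \emph{rails}, such that
$r:=\gamma_1-\gamma_0$ never vanishes. Its \emph{width} is $w(t):=|r(t)|$. Its \emph{points} are
$\gamma_\xi(t):=\gamma_0(t)+\xi r(t)$ for $\xi\in[0,1]$, always considered together with their parameters $(\xi,t)$.
A dot denotes the derivative $\Theta\,d/dt$. With $\alpha:=1/20$, the \emph{clearance} of a point and the \emph{lens} of $E$ are
\[
  \rho(\gamma_\xi(t)):=\min\{\xi,1-\xi\}\,w(t),\qquad L(E):=\bigcup_{z\in E}B(z,\alpha\rho(z)).
\]
The lens is open, and its closure contains all points of $E$. Below, $\e>0$ is a sufficiently small constant depending only on $d$.
Implicit constants never depend on $\e$.

\begin{definition}[Ribbon]
A strip is a \emph{ribbon} if, for all $\xi,\xi'\in[0,1]$ and at all times:
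\begin{enumerate}[label=(R\arabic*)]
\item $|\langle\dot\gamma_\xi,r\rangle|\leq\e w^2$ and $\big||\dot\gamma_\xi|-w\big|\leq\e w$.
\item $|\dot r|\leq\e^2w$ and $|\ddot\gamma_\xi|\leq\e^2w$.
\item $|\gamma_\xi(t)-\gamma_{\xi'}(t')|\geq10w(t)$ whenever $|t-t'|\geq100\Theta$.
\end{enumerate}
\end{definition}

By (R1) and (R2), a ribbon is locally almost flat: for every $t_0$, after a similarity of $\R^d$,
\begin{equation}\label{eq:flat}
  \gamma_\xi(t_0+\Theta t)=\xi e_1+te_d+O(\e),\qquad|t|\leq200.
\end{equation}
The next lemma is the geometric counterpart of replacing an edge by a tripod. It produces ribbons with the same $\e$, so it can be iterated.

\begin{lemma}[Refinement]\label{lem:refine}
For each $\eta\in(0,1)$ there are arbitrarily large even $b$, each with a number $\theta\in(0,1)$, such that the following holds.
For all integers $g,m'\geq1$ with $(m')^{1/(d-1)}\leq gb^{d-1-\eta}$, there is $c>0$ such that for every ribbon $E$, with step $\Theta$ and width $w$,
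one can assign curves $\gamma^v$ to the vertices of $Y(b,m')$, the terminals receiving the rails of $E$, so that:
\begin{enumerate}[(a)]
\item For each edge $e=\{u,v\}$, the pair $E_e=(\gamma^u,\gamma^v)$ is a ribbon whose width at time $t$ is at most $w(t)$.
Its step is $\theta\Theta$ if $e$ is a main edge, and $\theta\Theta/g$ if $e$ is a side edge.
\item The lenses $L(E_e)$ are pairwise disjoint subsets of $L(E)$.
\item For all $t$, the ball $B(\gamma^v(t),cw(t))$ misses $L(E_e)$ if $v\notin e$, and lies in $L(E)$ if $v$ is not a terminal.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Take $b,\theta$ from Lemma~\ref{lem:refine}, and a number $c$ that works for both $m'=m$ and $m'=m+1$.
Start from the flat ribbon $(te_d,\ te_d+\theta^{-i}e_1)$ with step $\theta^{-i}$, and refine $i$ times, using $m_i,\dots,m_1$ in turn.
Each vertex $v$ of $T_i$ receives a curve $\gamma^v$, and each $l$-piece $P$ receives a ribbon $E_P$ with step $\theta^{-l}\sigma(P)$.
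In particular, the edges $e$ receive ribbons $E_e$ with steps $\sigma(e)$, widths $w_e$, and disjoint lenses.
Draw $H[T_i]$ by placing $(v,t)$ at $\gamma^v(t)$, and $(e,t)$ at the point of $E_e$ with parameters $(1/2,t)$.
We check that this drawing is clear, with a constant that may depend on $d,b,g,m$ but not on $i$.

By \eqref{eq:flat} and (R3), the drawing of each $H[e]$ is, on its own, clear with a uniform constant. Its edges at time $t$ have length
$\asymp w_e(t)$. For $v\in e$, (R1) gives $w_e(t)\asymp\sigma(e)|(\gamma^v)'(t)|$. Since adjacent clocks are comparable, (D1) follows.

If $z$ lies on an edge $f$ of $H[e]$, then $B(z,\frac\alpha2\dist(z,\partial f))\subseteq L(E_e)$. This is clear when the ends of $f$ have the same time,
and follows from \eqref{eq:flat} for edges of the line over $e$. Every edge outside $H[e]$ lies in the closure of another lens, so (D2) holds.
For the same reason, (D3) holds at each vertex $(e,t)$, as the ball of radius $\alpha w_e(t)/2$ about it lies in $L(E_e)$.

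It remains to check (D3) at $x=(v,t)$. The other vertices on $\gamma^v$ all belong to $H[e]$, where $e$ is an edge at $v$ with the smallest clock, so they
have been dealt with. Consider a vertex on $\gamma^{v'}$ with $v'\neq v$, and let $P$ be a minimal piece containing $v$ and $v'$.
If $P$ is an edge, use \eqref{eq:flat} and (R3). Otherwise $v\in P_1\setminus P_2$ and $v'\in P_2$ for two pieces $P_1,P_2\subseteq P$ one level down,
and $\gamma^{v'}$ lies in the closure of $L(E_{P_2})$. If $v$ is a terminal of $P_1$, apply the first part of (c) to $E_P$.
If not, $v$ was created when some piece inside $P_1$ was refined, and the second part of (c) gives a ball about $x$ inside $L(E_{P_1})$.
Widths do not increase under refinement, so in both cases $\dist(x,\gamma^{v'})\geq cw_e(t)$ for an edge $e$ at $v$.

Finally, a vertex $y=(e',t')$ has a neighbor $y'$ on a rail other than $\gamma^v$. By (D3) at $y$, the distance $|y-y'|$ is at most a constant times $|x-y|$.
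So $|x-y|$ is at least a constant times $|x-y'|$, which we have just bounded below.

Now normalize the drawings of the graphs $H[T_i]$ so that one fixed edge is always the same unit segment. By (D1), each vertex stays in a bounded region
and each edge length stays bounded away from zero as $i\to\infty$. A diagonal subsequence converges to a drawing of $H$, and (D1)--(D3) pass to the limit.
Lemma~\ref{lem:clear} completes the proof.
\end{proof}

To prove Lemma~\ref{lem:refine}, we build one model tripod and transport it into $E$ by a nearly conformal chart.

\subsection{The model tripod}

The width of a ribbon is roughly its step times the speed of its rails. With rails of unit speed, crossing a unit distance by $b$ ribbons would
require a step of about $1/b$. We use tightly folded, fast rails to bring the step down to about $b^{-(d-1)}$. The side ribbons can then be very narrow,
and so very numerous. Put $p:=d-2$.

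\begin{lemma}\label{lem:curves}
For every even $n\geq4$ there are $C^2$ curves $\Gamma_a:\R\to\R^p\times\R$, $a\in[0,1]$, each of constant speed $V(a)$, such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item $\Gamma_0(t)=(0,t)$ and $|\Gamma_a(t)-\Gamma_{a'}(t)|\lesssim|a-a'|$.
\item $V(a)\asymp1+an^p$ and $|V(a)-V(a')|\lesssim n^p|a-a'|$.
\item $|\Gamma_a''|\lesssim n^{p+1}V(a)$.
\item $|\Gamma_a(t)-\Gamma_a(t')|\gtrsim V(a)\min\{|t-t'|,n^{-p-1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $p\geq2$. Take a Hamiltonian cycle in the grid $\{1/n,2/n,\dots,1\}^p$, smooth its corners with one fixed shape scaled by $1/n$,
and parameterize it by arclength. This gives a curve $\psi$ of period $\Lambda\asymp n^{p-1}$ with $|\psi|\lesssim1$, $|\psi''|\lesssim n$, and
\[
  |\psi(x)-\psi(x')|\gtrsim\min\{\dist(x-x',\Lambda\Z),1/n\}.
\]
Set $\Gamma_a(t):=(a\psi(n^pt),t)$, so that $V(a)=(1+a^2n^{2p})^{1/2}$. Then (C1)--(C3) are immediate, and so is (C4) when $n^p|t-t'|\leq\Lambda/2$.
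In the remaining case, the last coordinates differ by $|t-t'|\gtrsim1/n\gtrsim V(a)n^{-p-1}$.

For $p=1$ we use a serpentine. Fix a smooth odd function $f$ with $f=1$ on $[1,\infty)$ and $|f|<1$ on $(-1,1)$. For $\tau\geq0$, put
\[
  \beta:=\tfrac\pi2\min\{\tau,1\},\qquad\lambda:=\max\{\tau,1\},\qquad h:=\int_0^1\cos(\beta f(x))\,dx\asymp1.
\]
Let $\phi=\beta f$ on $[-\lambda,\lambda]$, extend it by $\phi(x+2\lambda)=-\phi(x)$, and define
\[
  \zeta_\tau(t):=\frac1h\int_0^{\lambda t}(\sin\phi(x),\cos\phi(x))\,dx.
\]
Then $\zeta_0(t)=(0,t)$, the speed $\lambda/h\asymp1+\tau$ is Lipschitz in $\tau$, and $|\zeta_\tau''|\lesssim\lambda^2$.
For $|t|\leq1$, differentiating separately on $\tau<1$ and $\tau>1$ shows that $|\partial_\tau\zeta_\tau(t)|\lesssim1$. This extends to all $t$ by the identities
$\zeta_\tau(2-t)=2\zeta_\tau(1)-\zeta_\tau(t)$ and $\zeta_\tau(t+4)=\zeta_\tau(t)+(0,4)$. Moreover,
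\[
  |\zeta_\tau(t)-\zeta_\tau(t')|\gtrsim\min\{\lambda|t-t'|,1\}.
\]
For $\tau\leq1$ this follows by compactness, since the curves are regular and periodic and their second coordinate is strictly increasing.
For $\tau\geq1$ it holds because the curve consists of horizontal segments at heights two apart, joined at alternate ends by copies of one fixed U-turn.
Now $\Gamma_a(t):=\zeta_{an}(nt)/n$ satisfies (C1)--(C4), using $V(a)\lesssim n$.
\end{proof}

Fix once and for all a smooth $\varphi:[0,1]\to[-\alpha/30,\alpha/30]$, supported in $[1/3,2/3]$, whose graph has length $\ell\geq100$.
The model uses coordinates $(x,y,u)\in[0,\ell]\times\R^p\times\R$, and we write $\delta(x):=\min\{x,\ell-x\}$.
From now on $n$ is a large even number. The notation $o(\cdot)$ refers to $n\to\infty$ with $d,\eta,\e$ fixed, and is uniform in everything else. Define
\[
  \theta:=\frac1{n^{d-1}\log n},\qquad a(x):=\frac{\dist\big(x,\,[0,\theta]\cup\{\ell/2\}\cup[\ell-\theta,\ell]\big)}{\log n},\qquad
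  I:=\int_\theta^{\ell/2}\frac{dx}{V(a(x))},
\]
and $b:=2+2\lceil I/\theta\rceil$. By (C2), $n^{-p}\lesssim I\lesssim n^{-p}\log^2n$. Therefore
\begin{equation}\label{eq:b}
  n\lesssim b\lesssim n\log^3n,\qquad\theta\,b^{d-1-\eta}=o(1).
\end{equation}

\emph{The main strips.} Let $x_0=0$, let $\theta=x_1<\dots<x_{b/2}=\ell/2$ divide the integral $I$ into equal parts, and put $x_{b-j}:=\ell-x_j$.
The $j$th vertex of the main path receives the rail $t\mapsto(x_j,\Gamma_{a(x_j)}(t))$. The $b$ main strips have step $\theta$. We call the first and last of
them the \emph{end strips}.

\emph{The side strips.} In the lattice $(\ell/2,0)+(\theta/g)\Z^{d-1}$, start at $(\ell/2,0)$ and take $J:=\lceil(m')^{1/(d-1)}\rceil$ steps in the positive $y_1$ direction.
Then follow a Hamiltonian path through the cube of $J^{d-1}$ lattice points that has the current point as its lowest corner, stopping after $m'$ edges in all.
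This path lies in the cone $\{y_1\geq|x-\ell/2|\}$. By \eqref{eq:b} and the hypothesis on $m'$, it has diameter $o(1)$.
Its vertex $(x,y)$ receives the rail $t\mapsto(x,y,t)$, which at the initial vertex is the middle main rail. The $m'$ side strips have step $\theta/g$.

Denote the rail of $v\in V(Y(b,m'))$ by $\mu^v$. For a model strip $F$, write $\mu_\xi(t)$ for its points and $r_F$ for the difference of its rails.
Put $w_F:=x_{j+1}-x_j$ if $F$ is the main strip between $x_j$ and $x_{j+1}$, and $w_F:=\theta/g$ if $F$ is a side strip.

\begin{lemma}\label{lem:model}
The model strips have the following properties.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item We have $w_F=o(1)$. Both $|r_F|$ and $|\dot\mu_\xi|$ equal $(1+o(1))w_F$, while $\langle\dot\mu_\xi,r_F\rangle=o(w_F^2)$ and
$|\dot r_F|+|\ddot\mu_\xi|=o(w_F)$. Points of $F$ whose times differ by at least $100$ steps are at distance at least $40w_F$.
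\item If $z,z'$ are points of different strips, then $|z-z'|\geq\rho(z)/3$. Each rail has positive distance from each strip of which it is not a rail.
\item If $(x,y,u)=\mu_\xi(t)$ is a point of $F$, then $|y|+|u-t|=o(\delta(x))$. If $F$ is not an end strip, then also $\delta(x)\geq\theta$ and $w_F\leq(1+o(1))\delta(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both (M1) and (M3) are clear for side strips. Let $F$ be the main strip over $[x_j,x_{j+1}]$, and put $V:=V(a(x_j))$.
By (C2), $\log V(a(x))$ varies over this interval by $O(n^p\int dx/V(a(x)))=O(n^p\theta)=o(1)$. Hence $w_F=(1+o(1))\theta V=o(1)$.
By (C1), $r_F=w_F(e_1+o(1))$. On either rail, $\dot\mu$ is orthogonal to $e_1$ and has length $(1+o(1))w_F$, and (C3) gives
$|\ddot\mu|\lesssim\theta^2n^{p+1}V=o(w_F)$. The interpolation inequality $\|\dot r_F\|_\infty^2\lesssim\|r_F\|_\infty\|\ddot r_F\|_\infty$ now gives $|\dot r_F|=o(w_F)$.

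If $|t-t'|\leq\theta\sqrt{\log n}$, then by (C3) the points of a rail at times $t,t'$ are at distance $(1+o(1))V|t-t'|$. Otherwise, by (C4), their distance is
$\gtrsim w_F\sqrt{\log n}$. This completes (M1).

For (M3), use (C1), the bound $a\leq\delta/\log n$, and the concavity of $\delta$ to get $|y|+|u-t|\lesssim\delta(x)/\log n$.
Since $V(0)=1$, (C2) gives $\theta V(a(x))\leq\theta+o(\delta(x))$, which implies the bound on $w_F$.

For two main strips, (M2) follows by comparing $x$-coordinates. For two side strips, it holds because they lie over distinct lattice edges.
For the mixed case, consider $\Xi:=y_1-\frac12|x-\ell/2|$, which has Lipschitz constant $\sqrt5/2$. On main strips we have $|y|=o(|x-\ell/2|)$ by (C1), so
\[
  \Xi\leq-(\tfrac12-o(1))|x-\ell/2|\leq-(\tfrac12-o(1))\rho.
\]
On side strips, $\Xi\geq y_1/2\geq\rho/2$. This gives the first assertion of (M2). It also gives the second, since $|\Xi|$ is bounded away from zero on every rail
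except the middle main rail, and on every strip not incident to that rail.
\end{proof}

\subsection{Transporting the model}

Let $E=(\gamma_0,\gamma_1)$ be a ribbon. After rescaling time, we may assume that $\Theta=1$. The error $\e$ in (R1) must not accumulate under refinement.
We prevent this by crossing $E$ along the graph of $\varphi$, which spreads the error over a path of length $\ell\geq100$.

Let $\pi(x)=\xi(x)e_1+\varphi(\xi(x))e_2$, $x\in[0,\ell]$, be the arclength parameterization of this graph, and let $\nu(x)$ be a smooth unit normal in the same plane.
Put $\bar\xi(x):=\min\{\xi(x),1-\xi(x)\}$. Then $\bar\xi=\delta$ where $\delta\leq1/3$, and $\bar\xi\geq1/3$ elsewhere. On the convex set
$Z:=[0,\ell]\times\{|y|\leq\e^2\}\times\R$, define
\[
  \Pi(x,y,u):=\pi(x)+y_1\nu(x)+\sum_{j=2}^py_je_{j+1}+ue_d.
\]
For small $\e$, these tubular coordinates are bi-Lipschitz, and $D\Pi$ is within $O(\e^2)$ of an orthogonal matrix. Also,
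$|\Pi(z)-\Pi(z')|\geq0.9\min\{|z-z'|,c_0\}$ for some $c_0\in(0,1)$. All these constants are independent of $\e$. By (M3), the model lies in $Z$ for large $n$.

\begin{lemma}[Chart]\label{lem:chart}
There is a map $\Phi:Z\to\R^d$ such that for all $z=(x,y,u)$ and $z'$ in $Z$:
\begin{enumerate}[(i)]
\item $\Phi(x,0,u)=\gamma_{\xi(x)}(u)$ if $\delta(x)\leq\theta$.
\item $|\Phi(z)-\gamma_{\xi(x)}(u)|\leq\big((\alpha/10+O(\e))\bar\xi(x)+2|y|\big)w(u)$.
\item $|\Phi(z)-\Phi(z')|\geq\frac12w(u)\min\{|z-z'|,c_0\}$.
\item The restriction of $\Phi$ to $\{\delta(x)\geq\theta\}$ is $C^2$. There $\|D^2\Phi\|\lesssim w(u)$, and $D\Phi/|\gamma_0'(u)|$ is within $\e/40$ of an orthogonal matrix
in operator norm.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\Z$, apply Gram--Schmidt to the pair $(\gamma_0'(j),r(j))$. By (R1) and (R2), consecutive orthonormal pairs differ by a rotation within $O(\e^2)$ of the identity.
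We can therefore choose orthogonal matrices $O_j$ taking $(e_d,e_1)$ to the $j$th pair, with $\|O_{j+1}-O_j\|\lesssim\e^2$.
Put $A_j:=|\gamma_0'(j)|O_j$. Interpolate these matrices, using the integer translates of a fixed smooth bump function as a partition of unity, to obtain $A(u)$.
Let $\Delta(u):=r(u)-A(u)e_1$. For $|u-j|\leq200$, (R1) and (R2) give
\begin{gather*}
  \|A(u)-A_j\|+|\gamma_0'(u)-A_je_d|+\|A'(u)\|+\|A''(u)\|+|\Delta'(u)|+|\Delta''(u)|\lesssim\e^2w(u),\\
  |\Delta(u)|\leq(\sqrt2\,\e+O(\e^2))\,w(u)\leq2\e w(u).
\end{gather*}
Let $\chi:[0,\ell]\to[0,1]$ be the continuous function that equals $\xi$ where $\delta\leq\theta$ and is affine on $[\theta,\ell-\theta]$.
Its slope on that interval is at most $1/100$. Define
\[
  \Phi(x,y,u):=\gamma_0(u)+A(u)\,\Pi(x,y,0)+\chi(x)\Delta(u).
\]
Then
\[
  \Phi(z)-\gamma_{\xi(x)}(u)=A(u)\big(\Pi(x,y,0)-\xi(x)e_1\big)+(\chi(x)-\xi(x))\Delta(u).
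\]
This proves (i). It also proves (ii), because $|\varphi(\xi)|\leq\alpha\bar\xi/10$ and $|\chi-\xi|\leq3\bar\xi$.
For $|u-j|\leq200$, differentiation gives
\begin{equation}\label{eq:dphi}
  \|D\Phi-A_jD\Pi\|\leq\big(2\e\chi'(x)+O(\e^2)\big)w(u).
\end{equation}
Together with the bounds on $A,\Delta$ and their derivatives, and (R2), this proves (iv).

For (iii), let $u'$ be the last coordinate of $z'$. If $|u-u'|\leq100$, then \eqref{eq:dphi} and the bi-Lipschitz property of $\Pi$ give
$|\Phi(z)-\Phi(z')|\geq(1-O(\e))w(u)|\Pi(z)-\Pi(z')|$, which suffices. Otherwise, (R3) gives $|\gamma_0(u)-\gamma_0(u')|\geq10\max\{w(u),w(u')\}$,
while $|\Phi(z)-\gamma_0(u)|\leq2w(u)$ and $|\Phi(z')-\gamma_0(u')|\leq2w(u')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Take $n$ large, let $b$ and $\theta$ be as in the model, and set $\gamma^v:=\Phi\circ\mu^v$. By Lemma~\ref{lem:chart}(i), the terminals receive the rails of $E$.
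For a model strip $F$, let $\tilde F$ be the strip whose rails are the images of the rails of $F$, with the same step. Denote its width by $\tilde w$.
For a point $z=(x,y,u)=\mu_\xi(t)$ of $F$, let $\tilde z$ be the point of $\tilde F$ with the same parameters. By (M3), $w(u)=(1+o(1))w(t)$. We have
\begin{equation}\label{eq:transport}
  \tilde w(t)=(1+O(\e))\,w(u)\,w_F,\qquad|\tilde z-\Phi(z)|=o(\rho(\tilde z)).
\end{equation}
Indeed, for the end strips, $\tilde F$ is $(\gamma_0,\gamma_\theta)$ or $(\gamma_{1-\theta},\gamma_1)$, and $\tilde z=\Phi(z)$. For the others, use Lemma~\ref{lem:chart}(iv)
and Taylor's theorem, which gives $|\tilde z-\Phi(z)|\lesssim\xi(1-\xi)w(u)w_F^2$.

\emph{Property (a).} By \eqref{eq:transport}, $\tilde w\leq w$. The images of the end strips inherit (R1) and (R2) from $E$, since their width and step are both
multiplied by $\theta$. For any other strip, the four vectors $r$, $\dot\gamma_\xi$, $\dot r$, $\ddot\gamma_\xi$ of $\tilde F$ are the images under $D\Phi(z)$ of the corresponding
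vectors of $F$, up to errors $O(w(u)w_F^2)=o(\tilde w)$. So (M1) and Lemma~\ref{lem:chart}(iv) give (R1) with $\e/10$ in place of $\e$, and (R2) with $o(1)$ in place of $\e^2$.

For (R3), let $z,z'$ be points of any one model strip $F$, with times at least $100$ steps apart and last coordinates $u,u'$. By (M1) and Lemma~\ref{lem:chart}(iii),
$|\Phi(z)-\Phi(z')|\geq20w_F\max\{w(u),w(u')\}$. Now \eqref{eq:transport} gives (R3).

\emph{Disjointness.} Let $z,z'$ be points of different strips $F,F'$, and put $D:=|\Phi(z)-\Phi(z')|$. By (M2), Lemma~\ref{lem:chart}(iii), and \eqref{eq:transport},
$D\geq w(u)\rho(z)/6\geq\rho(\tilde z)/7$, and likewise $D\geq\rho(\tilde z')/7$. As $7\alpha<0.4$, we get
\begin{equation}\label{eq:apart}
  B(\tilde z,\alpha\rho(\tilde z))\subseteq B(\Phi(z),0.4D),\qquad B(\tilde z',\alpha\rho(\tilde z'))\subseteq B(\Phi(z'),0.4D).
\end{equation}
Hence $L(\tilde F)$ and $L(\tilde F')$ are disjoint. If $z=\mu^v(t)$ and $\mu^v$ is not a rail of $F'$, then (M2) and Lemma~\ref{lem:chart}(iii) give $D\geq c'w(t)$,
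where $c'>0$ depends only on the model. By \eqref{eq:apart}, $L(\tilde F')$ then misses $B(\gamma^v(t),c'w(t)/2)$. This is the first part of (c).

\emph{Containment.} A point in the image of an end strip is a point of $E$, and its clearance in $E$ is at least as large. So these two lenses lie in $L(E)$.
Let $z=(x,y,u)$ be a point of any other strip $F$. By (M1), (M3), and the relation between $\bar\xi$ and $\delta$,
\[
  \bar\xi(x)\geq\theta,\qquad|y|=o(\bar\xi(x)),\qquad w_F\leq(1+o(1))\bar\xi(x).
\]
The point $z^*:=\gamma_{\xi(x)}(u)$ has clearance $\rho^*:=\bar\xi(x)w(u)$ in $E$. By Lemma~\ref{lem:chart}(ii) and \eqref{eq:transport},
\[
  |\tilde z-z^*|+\alpha\rho(\tilde z)\leq\Big(\frac\alpha{10}+\frac\alpha2+O(\e)+o(1)\Big)\rho^*\leq\frac34\alpha\rho^*.
\]
Thus $L(E)$ contains the ball about $\tilde z$ of radius $\alpha\rho(\tilde z)+\alpha\theta w(u)/4$. This completes (b). It also gives the second part of (c),
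since every non-terminal rail belongs to a strip that is not an end strip.
\end{proof}

\end{document}
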